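\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\kb}{\overline{k}}
\newcommand{\spec}{\mathrm{Spec}}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\pin}{\mathrm{pin}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
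\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\sF}{\mathscr F}
\newcommand{\sO}{\mathscr O}
\newcommand{\sP}{\mathscr P}
\newcommand{\sT}{\mathscr T}

\begin{document}
\title[Reconstruction from the \'etale topos over finite fields]
{Unit equations modulo Frobenius\\ and\\
reconstruction from the \'etale topos over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A morphism between the \'etale topoi of two schemes of finite type over a field is called {\it pinned} if it preserves closed points. Grothendieck predicted that, over finitely generated fields of characteristic zero, pinned morphisms come from morphisms of schemes, up to universal homeomorphisms. By work of Voevodsky and of Carlson, Haine and Wolf, this holds over every infinite finitely generated field. We settle the remaining case of a finite field, for arbitrary schemes of finite type. The pinned morphisms correspond exactly to the maps of geometric points which are, on each irreducible component, a morphism from the perfection followed by an element of the Galois group of the base field.

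As applications, every pinned morphism with irreducible source is induced by a morphism of perfect schemes, and the \'etale topos over the base field determines the perfection. The proof rests on a finiteness theorem for the unit equation $g+h=1$ imposed only at the $\bF_{p^n}$-points of a variety, which is uniform in $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}\label{setting}
Let $k$ be a field and let $X$ and $Y$ be $k$-schemes of finite type. We write $X_{\et}$ for the \'etale topos of $X$ and $s_X:X_{\et}\to\spec(k)_{\et}$ for its structure morphism. A {\it morphism over $k$} from $X_{\et}$ to $Y_{\et}$ is a geometric morphism $\varphi:X_{\et}\to Y_{\et}$ together with an isomorphism $\eta:\varphi^*s_Y^*\cong s_X^*$. Open subsets of $Y$ are the subobjects of the final object of $Y_{\et}$, so $\varphi$ induces a continuous map $|\varphi|:|X|\to|Y|$. Following \cite{CHW}, we call $\varphi$ {\it pinned} if $|\varphi|$ sends closed points to closed points. The pinned morphisms over $k$, with the isomorphisms that respect $\eta$, form a groupoid $\Hom^{\pin}_k(X_{\et},Y_{\et})$.

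\subsection{}
In his letter to Faltings \cite{Gr}, Grothendieck conjectured that, when $k$ is finitely generated of characteristic $0$, the \'etale topos remembers $k$-schemes of finite type and their morphisms, once universal homeomorphisms are inverted. Voevodsky proved this for normal $X$ (\cite{Voe}). Carlson, Haine and Wolf proved it in general and extended it to positive characteristic (\cite{CHW}, where independent work of Berens is also reported). Their result in characteristic $p$ says that, for an {\it infinite} finitely generated field $k$, the map
\begin{equation}\label{GrMap}
\Hom_k(X^{\perf},Y)\to\pi_0\Hom^{\pin}_k(X_{\et},Y_{\et})
\end{equation}
is bijective, where $X^{\perf}$ is the perfection of $X$. Their method needs a non-trivial discrete valuation on $k$, and the finite fields are the only finitely generated fields that it leaves out. They are the subject of this article.

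\subsection{}\label{twistedintro}
From now on, $k$ is a finite field, $\kb$ is an algebraic closure and $G=\gal(\kb/k)$. A pinned morphism $\varphi$ over $k$ induces a map $\ol\varphi:X(\kb)\to Y(\kb)$ (Lemma \ref{points}). We say that a map $\alpha:X(\kb)\to Y(\kb)$ is a {\it twisted morphism} if, for every irreducible component $Z$ of $X$, there are an element $\tau\in G$ and a $k$-morphism $f:Z^{\perf}\to Y$ such that
\begin{equation*}
\alpha(z)=\tau(f(z))\ \ \ \textrm{for all } z\in Z(\kb).
\end{equation*}
Our main result describes all pinned morphisms.

\begin{theorem}[{Theorem \ref{main}}]\label{mainintro}
Let $X$ and $Y$ be schemes of finite type over a finite field $k$. Then $\varphi\mapsto\ol\varphi$ is an equivalence from the groupoid $\Hom^{\pin}_k(X_{\et},Y_{\et})$ to the set of twisted morphisms $X(\kb)\to Y(\kb)$.
\end{theorem}

\begin{corollary}[{Corollaries \ref{irreducible} and \ref{dense}}]\label{corintro}
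Let $X$ and $Y$ be as above and let $\varphi:X_{\et}\to Y_{\et}$ be a pinned morphism over $k$.
\begin{itemize}
\item[(1)] If $X$ is irreducible, the geometric morphism underlying $\varphi$ is induced by a $k$-morphism $X^{\perf}\to Y$. When $\ol\varphi$ has infinite image, this morphism is unique up to a power of Frobenius.
\item[(2)] For every finite extension $K$ of $k$ in $\kb$, some $k$-morphism $X^{\perf}\to Y$ agrees with $\ol\varphi$ on $X(K)$.
\item[(3)] If $\varphi$ is an equivalence, then $X^{\perf}$ and $Y^{\perf}$ are isomorphic over $k$.
\end{itemize}
\end{corollary}

\subsection{}
Thus \eqref{GrMap} is not surjective in general over a finite field: for $X=Y=\bA^1_k$, its source is countable and its target is not. It is injective with dense image for pointwise convergence, and the twists by $G$ account for the whole difference. A similar phenomenon is known for isomorphisms between fundamental groups of curves defined over finite fields (\cite{Tam,Stix}).

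Tamagawa's theorem on affine curves over finite fields (\cite{Tam}) concerns isomorphisms. For homomorphisms, Sa\"idi and Tamagawa treated the Galois groups of global function fields under additional assumptions on the inertia groups (\cite{ST}). In Theorem \ref{mainintro}, the dimensions and the singularities are arbitrary, and nothing is assumed about openness or inertia.

\subsection{}
The proof starts, like Voevodsky's, from Kummer theory. Let $U$ be a smooth affine variety and $\psi:U_{\et}\to(\bG_m)_{\et}$ a pinned morphism over $k$. Pulling back the Kummer coverings expresses $\ol\psi$ as a monomial in the units of $U$ with profinite exponents. Over an infinite field, the valuations of $k$ control these exponents. Over a finite field, every such monomial is a well-defined function on $U(\kb)$, and the multiplicative structure gives no constraint. We use instead that, if $\ol\psi$ omits the value $1$, both $\ol\psi$ and $1-\ol\psi$ are monomials. The following theorem then applies.

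\begin{theorem}[{Theorem \ref{unit}}]\label{unitintro}
Let $A$ be an integral smooth $\bF_p$-algebra. For $n\geq1$, let $I_n$ be the ideal generated by the elements $a^{p^n}-a$ $(a\in A)$. There is a finite subset $E\subseteq A^\times$ with the following property. For every $n\geq1$ and all $g,h\in A^\times$ with $g+h\equiv1\bmod I_n$, there are $w\in E$ and $j\geq0$ such that
\begin{equation*}
g\equiv w^{p^j}\bmod I_n.
\end{equation*}
\end{theorem}

\subsection{}
The exact equation $g+h=1$ is classically known to have finitely many solutions in units up to Frobenius (cf. \cite{Vol}). In Theorem \ref{unitintro}, it is only imposed at the $\bF_{p^n}$-points, while $g$ and $h$ may have degree of the order of $p^n$. The statement is close in spirit to Carlitz's characterization of the automorphisms of a finite field (\cite{Car}) and to Zilber's theorem on a curve inside its abstract Jacobian (\cite{Zil}).

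To prove it, we expand the exponents of $g$ and $h$ in base $p$ and place the $n$ digits on a circle. The ideal $I_n$ is annihilated by the traces of products of $n$ Cartier operators. This is the mechanism of Dwork's trace formula, and we use it in Anderson's elementary form (\cite{And}). Each digit enters one factor of the product. If $g$ and $h$ have non-trivial strings of digits at two distant places, we choose the factors at the first place to kill $g$ and those at the second place to kill $h$, while the constant function $1$ keeps trace $1$. This contradiction confines the non-trivial digits to an arc of bounded length.

\subsection{}
Here is the plan of the text. We set up Cartier operators and their traces in \S\ref{sectiontrace} and prove Theorem \ref{unitintro} in \S\ref{sectionunit}. Elementary properties of twisted morphisms are collected in \S\ref{sectiontwisted}, and \S\ref{sectionkummer} contains the Kummer theory of pinned morphisms. In \S\ref{sectionalg}, we show that $\ol\varphi$ is a twisted morphism. Theorem \ref{mainintro} and Corollary \ref{corintro} are obtained in \S\ref{sectionmain}.

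\subsection*{Notation}
Throughout, $k$ is a finite field of characteristic $p$ with $q$ elements and $\sigma\in G$ is the $q$-th power map. Finite extensions of $k$ are taken inside $\kb$. Apart from perfections, all $k$-schemes are of finite type, and morphisms between them are $k$-morphisms. We identify the \'etale topoi, and the sets of $\kb$-points, of $X$, $X_{\mathrm{red}}$ and $X^{\perf}$. The $q$-th power Frobenius $\Fr$ is an automorphism of $X^{\perf}$, which acts on $X(\kb)$ as $\sigma$. A morphism $X^{\perf}\to Y$ is determined by its effect on $\kb$-points, and we use the same letter for both.

\section{Traces of Cartier operators}\label{sectiontrace}

\subsection{}\label{cartier}
In this section and the next one, $A$ is an integral smooth $\bF_p$-algebra, $L$ is its fraction field and $\kappa$ is the algebraic closure of $\bF_p$ in $L$. The field $\kappa$ is finite and contained in $A$. We have $\bigcap_rL^{p^r}=\kappa$, because a non-zero element of this intersection has trivial divisor on a normal projective model of $L$.

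For $e\geq0$, let $\cC_e$ be the set of additive maps $\theta:A\to A$ such that $\theta(a^{p^e}b)=a\theta(b)$ for all $a,b\in A$. We regard elements of $A$ as multiplication operators. For $\theta\in\cC_e$, $\theta'\in\cC_{e'}$ and $w,w'\in A$, we have $\theta'\circ\theta\in\cC_{e+e'}$ and
\begin{equation}\label{compose}
(\theta'\circ\theta)\circ(w\,w'^{p^e})=(\theta'\circ w')\circ(\theta\circ w).
\end{equation}
The ring $A$ is strongly $F$-regular (\cite[Theorem 3.1]{HH}). This means that, for each non-zero $a\in A$, there are $e\geq1$ and $\theta\in\cC_e$ with $\theta(a)=1$. Taking $a=1$ and putting $\Pi(b)=\theta(b^{p^{e-1}})$, we obtain $\Pi\in\cC_1$ with $\Pi(1)=1$. We fix such a $\Pi$. It maps $\kappa$ to $\kappa$.

\begin{lemma}\label{separate}
\begin{itemize}
\item[(1)] Elements $\omega_1,\ldots,\omega_t\in L$ which are linearly independent over $\kappa$ are linearly independent over $L^{p^r}$ for all large $r$.
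\item[(2)] Let $M\subseteq A$ be a subset and let $a\in A$ lie outside the $L^{p^r}$-span of $M$. Then there is $\theta\in\cC_r$ which vanishes on $M$ and satisfies $\theta(a)\neq0$.
\item[(3)] Let $M\subseteq A$ be a finite-dimensional $\kappa$-subspace and $a\in M$ a non-zero element. Then there are $e\geq1$ and $\gamma\in\cC_e$ with $\gamma(M)\subseteq\kappa$ and $\gamma(a)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $R_r\subseteq(L^{p^r})^t$ be the space of linear relations among the $\omega_i$. The $L$-spans of the $R_r$ decrease, so they are equal to a fixed subspace $R\subseteq L^t$ for large $r$. For these $r$, the reduced echelon basis of $R$ is that of $R_r$. Hence it consists of relations with coefficients in $\bigcap_rL^{p^r}=\kappa$, and $R=0$.

(2) Take an $L^{p^r}$-linear form $L\to L^{p^r}$ which vanishes on $M$ but not at $a$, and compose it with the $p^r$-th root $L^{p^r}\to L$. Since $A$ is finite over $A^{p^r}$, the product of this map with a suitable non-zero element of $A$ sends $A$ to $A$.

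(3) Extend $a$ to a basis of $M$. By (1) and (2), there is $\theta\in\cC_r$, for some $r$, which vanishes on the other basis vectors and not at $a$. We compose it with an operator sending $\theta(a)$ to $1$.
\end{proof}

\subsection{}\label{gauge}
The following degree estimate and definition of the trace are taken from \cite{And} (see also \cite{Bli}). We fix finitely many generators of the $\kappa$-algebra $A$. For a real number $d\geq0$, let $A_{\leq d}$ be the $\kappa$-span of the monomials of degree at most $d$ in these generators. Such a monomial is the $p^e$-th power of a monomial of degree at most $d/p^e$, multiplied by one of the finitely many monomials with all exponents less than $p^e$. Hence, for $\theta\in\cC_e$, there is an integer $c\geq0$ such that
\begin{equation}\label{degree}
\theta(A_{\leq d})\subseteq A_{\leq d/p^e+c}\ \ \ \textrm{for all } d\geq0.
\end{equation}

Let $n\geq1$ be a multiple of $[\kappa:\bF_p]$ and let $\theta\in\cC_n$. Then $\theta$ is $\kappa$-linear, and it maps $A_{\leq d}$ into $A_{\leq d-1}$ for large $d$. So its trace on $A_{\leq d}$ is independent of $d$ for large $d$. We denote it by $\Tr(\theta)\in\kappa$. It is $\kappa$-linear in $\theta$.

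As in the introduction, $I_n$ is the ideal generated by the $a^{p^n}-a$ $(a\in A)$. The ring $A/I_n$ is reduced, so $I_n$ is the intersection of the maximal ideals whose residue fields embed in $\bF_{p^n}$.

\begin{lemma}\label{tracezero}
Let $n\geq1$ be a multiple of $[\kappa:\bF_p]$. For $\theta\in\cC_n$ and $f\in I_n$, we have $\Tr(\theta\circ f)=0$.
\end{lemma}

\begin{proof}
By linearity, and because $\theta\circ b\in\cC_n$ for $b\in A$, we may assume that $f=a^{p^n}-a$. Then $\theta\circ f=a\circ\theta-\theta\circ a$. Choose $d_0$ with $a\in A_{\leq d_0}$. For large $d$, we have linear maps
\begin{equation*}
a:A_{\leq d}\to A_{\leq d+d_0}\ \ \ \textrm{and}\ \ \ \theta:A_{\leq d+d_0}\to A_{\leq d}.
\end{equation*}
Their two composites have the same trace.
\end{proof}

\section{Unit equations modulo Frobenius}\label{sectionunit}

\begin{theorem}\label{unit}
There is a finite subset $E\subseteq A^\times$ such that, for every $n\geq1$ and all $g,h\in A^\times$ with $g+h\equiv1\bmod I_n$, we have $g\equiv w^{p^j}\bmod I_n$ for some $w\in E$ and some $j\geq0$.
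\end{theorem}

The proof is given in subsection \ref{proofunit}. The constants $\nu$, $s$, $r$ and $l$ introduced on the way do not depend on $n$, $g$ or $h$.

\subsection{}\label{digits}
The group $A^\times$ is finitely generated (\cite[Chapter 2, \S7]{Lang}), with torsion subgroup $\kappa^\times$. We fix units $\varepsilon_1,\ldots,\varepsilon_m$ which form a basis of $A^\times/\kappa^\times$, and we put
\begin{equation*}
S_e=\Big\{\prod_i\varepsilon_i^{d_i}\ ;\ 0\leq d_i<p^e\Big\}\ \ \ \textrm{and}\ \ \
T=\Big\{\prod_i\varepsilon_i^{d_i}\ ;\ d_i\in\{0,1\}\Big\}.
\end{equation*}
Each $w\in S_e$ is uniquely a product $\prod_{i=0}^{e-1}w_i^{p^i}$ with $w_i\in S_1$. We call the $w_i$ the {\it digits} of $w$.

Choose an integer $c$ for which \eqref{degree} holds for all the operators $\Pi\circ a$ $(a\in S_1)$. We put $\nu=2c+2$ and $\cN=A_{\leq\nu}$. This is a finite set containing $\kappa$. We say that an additive map $\theta:A\to A$ is {\it contracting} if
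\begin{equation*}
\theta(A_{\leq d})\subseteq A_{\leq\max(\nu,\,d-1)}\ \ \ \textrm{for every integer } d\geq0.
\end{equation*}
The operators $\Pi\circ a$ $(a\in S_1)$ are contracting, and composites of contracting maps are contracting. By \eqref{compose}, $\Pi^e\circ w$ is a composite of $e$ contracting maps for every $w\in S_e$. A contracting map preserves $\cN$. If it lies in $\cC_n$, with $n$ as in subsection \ref{gauge}, its trace equals the trace of its restriction to $\cN$.

\begin{lemma}\label{neutral}
There are integers $s\geq0$ and $r\geq s+2$ with the following property. If $w\in S_r$ and $w^{-1}$ lies in the $L^{p^r}$-span of $\cN$, then $w_s=w_{s+1}=t^{p-1}$ for some $t\in T$.
\end{lemma}

\begin{proof}
Let $\omega_1,\ldots,\omega_b$ be a $\kappa$-basis of $\cN$. By Lemma \ref{separate} (1), it is linearly independent over $L^{p^{r_0}}$ for some $r_0$. If $w$ is a unit and $w^{-1}=\sum_ic_i\omega_i$ with $c_i\in L^{p^{r_0}}$, we put
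\begin{equation*}
P(w)=[c_1:\cdots:c_b]\in\bP^{b-1}(L).
\end{equation*}
This point depends only on the class of $w$ in the finite group $A^\times/(A^\times)^{p^{r_0}}$. So only finitely many points $P(w)$ occur.

Choose $s$ such that the exponents of every unit in $\cN$, with respect to the $\varepsilon_i$, have absolute value less than $p^s$. Then choose $r\geq\max(r_0,s+2)$ satisfying:
\begin{itemize}
\item[(a)] every point $P(w)$ lying in $\bP^{b-1}(L^{p^r})$ lies in $\bP^{b-1}(\kappa)$;
\item[(b)] every non-zero element of $\cN$ vanishes to order less than $p^r$ along each prime divisor of $\spec(A)$.
\end{itemize}
This is possible since $\bigcap_rL^{p^r}=\kappa$ and $\cN$ is finite.

Let $w=\prod_i\varepsilon_i^{d_i}$ be as in the statement. By (a), we have $w^{-1}=z^{p^r}\omega$ with $z\in L^\times$ and $\omega\in\cN$. The divisor of $\omega$ on $\spec(A)$ is divisible by $p^r$, hence zero by (b). So $\omega$ and $z$ are units, and each $d_i$ is congruent modulo $p^r$ to an integer of absolute value less than $p^s$. Thus $0\leq d_i<p^s$ or $p^r-p^s<d_i<p^r$. The base $p$ digits of $d_i$ at the places $s$ and $s+1$ are both $0$ in the first case and both $p-1$ in the second.
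\end{proof}

\begin{definition}
We fix $s$ and $r$ as in Lemma \ref{neutral}. An element $w\in S_r$ is {\it neutral} if $w^{-1}$ lies in the $L^{p^r}$-span of $\cN$, and {\it active} otherwise.
\end{definition}

\begin{lemma}\label{block}
There are an integer $l\geq r$ and, for each active $w\in S_r$, an operator $B_w\in\cC_l$ such that:
\begin{itemize}
\item[(i)] $B_w(1)=1$ and $B_w(\cN)\subseteq\kappa$;
\item[(ii)] $B_w\circ w'$ is contracting for every $w'\in S_l$;
\item[(iii)] $B_w\circ w'$ vanishes on $\cN$ if the first $r$ digits of $w'\in S_l$ are those of $w$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w$ be active. Then $1$ is not in the $L^{p^r}$-span of $w\cN$. By Lemma \ref{separate} (2), there is $\theta\in\cC_r$ with $\theta(w\cN)=0$ and $\theta(1)\neq0$. By Lemma \ref{separate} (3), there is $\gamma\in\cC_e$ with $\gamma(\theta(\cN))\subseteq\kappa$ and $\gamma(\theta(1))=1$. For $l\geq r+e$, we put
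\begin{equation*}
B_w=\Pi^{l-r-e}\circ\gamma\circ\theta.
\end{equation*}
It satisfies (i). If $w'=w\,w''^{p^r}$, then $B_w\circ w'$ factors through $\theta\circ w$ by \eqref{compose}, which gives (iii).

By \eqref{degree}, there is an integer $c'$ such that the finitely many operators $\gamma\circ\theta\circ a$ $(a\in S_{r+e})$ map $A_{\leq d}$ into $A_{\leq d+c'}$ for all $d$. For $w'\in S_l$, the operator $B_w\circ w'$ is one of these, followed by $l-r-e$ contracting maps. So (ii) holds as soon as $l-r-e>c'$. As $S_r$ is finite, one value of $l$ works for all active $w$.
\end{proof}

\subsection{}\label{circle}
We fix $l$ and the $B_w$. Let $n\geq1$ be a multiple of $[\kappa:\bF_p]$ and let $g\in A^\times$. Since $\varepsilon_i^{p^n-1}\equiv1\bmod I_n$, we can choose an expression
\begin{equation*}
g\equiv c_g\prod_{j=0}^{n-1}g_j^{p^j}\bmod I_n,\ \ \ \textrm{with } c_g\in\kappa^\times\textrm{ and } g_j\in S_1.
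\end{equation*}
We read the indices of the $g_j$ modulo $n$. For $j\in\bZ$ and $0\leq e\leq n$, we put
\begin{equation*}
g[j,e]=\prod_{i=0}^{e-1}g_{j+i}^{p^i}\in S_e.
\end{equation*}
Raising to a power of $p$ rotates the digits. Namely, for $0\leq j\leq n$,
\begin{equation}\label{rotate}
g^{p^{n-j}}\equiv c_g^{p^{n-j}}\,g[j,n]\bmod I_n.
\end{equation}
We make the same choices, with the same notation, for a second unit $h$.

\begin{proposition}\label{distant}
Assume that $n\geq2l$ and $g+h\equiv1\bmod I_n$. Let $i$ and $j$ be integers with $l\leq j-i\leq n-l$. Then $g[i,r]$ and $h[j,r]$ are not both active.
\end{proposition}

\begin{proof}
By \eqref{rotate}, we may assume that $i=0$. Suppose that $w=g[0,r]$ and $w'=h[j,r]$ are active. We put
\begin{equation*}
\Phi=\Pi^{n-j-l}\circ B_{w'}\circ\Pi^{j-l}\circ B_w\in\cC_n.
\end{equation*}
This operator is contracting, maps $\cN$ into $\kappa$ and fixes $1$. Hence $\Tr(\Phi)=1$.

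Let $f$ be $g$ or $h$. By \eqref{compose}, the operator $\Phi\circ f[0,n]$ is obtained by applying successively
\begin{equation*}
B_w\circ f[0,l],\ \ \ \Pi^{j-l}\circ f[l,j-l],\ \ \ B_{w'}\circ f[j,l],\ \ \ \Pi^{n-j-l}\circ f[j+l,n-j-l].
\end{equation*}
The first and the third are contracting. Each of the other two is contracting or the identity. So all four preserve $\cN$, and their composite is contracting. By Lemma \ref{block} (iii), the first vanishes on $\cN$ when $f=g$, and the third vanishes on $\cN$ when $f=h$. Therefore
\begin{equation*}
\Tr(\Phi\circ g[0,n])=\Tr(\Phi\circ h[0,n])=0.
\end{equation*}
But $1-c_g\,g[0,n]-c_h\,h[0,n]$ lies in $I_n$. Lemma \ref{tracezero} now gives $\Tr(\Phi)=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{unit}}\label{proofunit}
We take
\begin{equation*}
E=\big\{\lambda\,w\,t^{1-p^{2l}}\ ;\ \lambda\in\kappa^\times,\ w\in S_{2l},\ t\in T\big\}.
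\end{equation*}
We may assume that $I_n\neq A$. Then $[\kappa:\bF_p]$ divides $n$, and we use the notation of subsection \ref{circle}. If $n\leq2l$, then $g$ is congruent to $c_g\,g[0,n]\in E$. So let $n>2l$.

Suppose first that $h[j,r]$ is neutral for every $j$. By Lemma \ref{neutral}, all the $h_j$ are equal to $t^{p-1}$ for one $t\in T$. Then $h\equiv c_ht^{p^n-1}\equiv c_h$, and $g\equiv1-c_h$. This constant is non-zero because $g$ is a unit, so it lies in $E$.

Suppose now that $h[j,r]$ is active for some $j$. By Proposition \ref{distant} and periodicity, $g[i,r]$ is neutral for $j+l\leq i\leq j+n-l$. By Lemma \ref{neutral}, there is $t\in T$ such that $g_i=t^{p-1}$ for $j+l+s\leq i\leq j+n-l+s$. Let $i_0\in[0,n-1]$ be congruent to $j-l+s$ modulo $n$. The last $n-2l$ digits of $g[i_0,n]$ are then equal to $t^{p-1}$, so that
\begin{equation*}
g[i_0,n]=g[i_0,2l]\,t^{p^n-p^{2l}}\equiv g[i_0,2l]\,t^{1-p^{2l}}\bmod I_n.
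\end{equation*}
By \eqref{rotate}, $g^{p^{n-i_0}}$ is congruent to an element $w\in E$. Hence $g\equiv w^{p^{i_0}}\bmod I_n$. \hfill$\Box$

\section{Twisted morphisms}\label{sectiontwisted}

\subsection{}\label{absorb}
We return to schemes of finite type over $k$. Twisted morphisms were defined in subsection \ref{twistedintro}. They are $G$-equivariant, because $G$ is abelian. They are stable under composition, because a morphism sends an irreducible scheme into an irreducible component of its target.

We will often use the following remark. Let $f:X^{\perf}\to Y$ be a morphism and $\tau\in G$. If $\tau\in\sigma^{\bZ}$, or if $f(X(\kb))$ is finite, then $\tau\circ f=f\circ\Fr^e$ for some $e\in\bZ$. In particular, $\tau\circ f$ is then a morphism.

\begin{lemma}\label{power}
Let $\tau\in G$ and let $(b,c)\neq(0,0)$ be integers such that $\tau(\lambda)^b=\lambda^c$ for all $\lambda\in\kb^\times$. Then $\tau\in\sigma^{\bZ}$.
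\end{lemma}

\begin{proof}
Since $\kb^\times$ is divisible, we may assume that $b$ and $c$ are coprime. Taking $\lambda$ of prime order $\ell\neq p$, we see that $\ell$ divides $b$ if and only if it divides $c$. So $|b|$ and $|c|$ are powers of $p$, and $\tau(\lambda)=\lambda^{\pm p^j}$ for some $j\in\bZ$. The sign is $+$ because $\tau$ is additive. As $\tau$ fixes $k$, the number $p^j$ is a power of $q$.
\end{proof}

The next lemma is an easy case of the rigidity of topologically coincident maps studied in \cite{Stix,AS}.

\begin{lemma}\label{uniquetwist}
Let $f,f':X^{\perf}\to Y$ be morphisms and let $\tau\in G$ satisfy $f'=\tau\circ f$ on $X(\kb)$. If $f(X(\kb))$ is infinite, then $\tau\in\sigma^{\bZ}$.
\end{lemma}

\begin{proof}
There are an affine open $V\subseteq Y$ and a function on $V$ taking infinitely many values on $f(X(\kb))\cap V(\kb)$. Since $f^{-1}(V)=f'^{-1}(V)$, we are reduced to $Y=\bA^1_k$. The image of $(f,f'):X(\kb)\to\kb^2$ is then an infinite constructible subset of the graph $\Gamma$ of $\tau$. It has dimension $1$ and its first projection is cofinite. So $\Gamma$ is contained in a curve. The subgroup $\Gamma\cap(\kb^\times)^2$ of $\bG_m^2(\kb)$ is therefore killed by a non-trivial character, and Lemma \ref{power} applies.
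\end{proof}

\begin{lemma}\label{three}
Let $U$ be a connected smooth $k$-scheme, let $g_1,g_2,g_3\in\sO(U)^\times$ and let $\tau_1,\tau_2,\tau_3\in G$. Assume that no $g_1^ag_2^b$ with $(a,b)\neq(0,0)$ is algebraic over $k$, and that
\begin{equation*}
\tau_1(g_1(x))\cdot\tau_2(g_2(x))=\tau_3(g_3(x))\ \ \ \textrm{for all } x\in U(\kb).
\end{equation*}
Then $\tau_1\tau_2^{-1}\in\sigma^{\bZ}$.
\end{lemma}

\begin{proof}
Let $U_0$ be a connected component of $U_{\kb}$, let $x_0\in U_0(\kb)$ and put $g=(g_1,g_2,g_3)$. The abstract group generated by the points $g(x)g(x_0)^{-1}$, for $x\in U_0(\kb)$, is the group of $\kb$-points of a closed connected subgroup $H\subseteq\bG_m^3$ (\cite[I.2.2]{Bor}). The homomorphism
\begin{equation*}
(\lambda_1,\lambda_2,\lambda_3)\mapsto\tau_1(\lambda_1)\,\tau_2(\lambda_2)\,\tau_3(\lambda_3)^{-1}
\end{equation*}
is thus trivial on $H(\kb)$. By the assumption on $g_1$ and $g_2$, the torus $H$ surjects onto the first two factors. So it has cocharacters $\lambda\mapsto(\lambda^b,1,\lambda^c)$ and $\lambda\mapsto(1,\lambda^{b'},\lambda^{c'})$ with $b,b'\neq0$. By Lemma \ref{power}, both $\tau_3^{-1}\tau_1$ and $\tau_3^{-1}\tau_2$ lie in $\sigma^{\bZ}$.
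\end{proof}

\begin{lemma}\label{descent}
Let $\pi:X'\to X$ be a finite surjective morphism and $\alpha:X(\kb)\to Y(\kb)$ a map. If $\alpha\circ\pi$ is a morphism $X'^{\perf}\to Y$, then $\alpha$ is a morphism $X^{\perf}\to Y$.
\end{lemma}

\begin{proof}
Since $\pi$ is closed and surjective, the inverse image under $\alpha$ of an open subset of $Y$ is the set of $\kb$-points of an open subset of $X$. So we may assume that $Y$, $X=\spec(R)$ and $X'=\spec(R')$ are affine, with $R\subseteq R'$ reduced. Let $b\in R'^{\perf}$ be the pull-back of a function on $Y$. We must show that $b\in R^{\perf}$, and we may assume that $b\in R'$. Since $b$ is constant on the fibers of $X'(\kb)\to X(\kb)$, the finite morphism $\spec(R[b])\to X$ is bijective on $\kb$-points. It is thus a universal homeomorphism, and it induces an isomorphism of perfections.
\end{proof}

\begin{lemma}\label{equalizer}
Let $\pi:V\to Y$ be an \'etale morphism and let $\beta,\beta':U(\kb)\to V(\kb)$ be twisted morphisms with $\pi\circ\beta=\pi\circ\beta'$. Then the locus where $\beta=\beta'$ is the set of $\kb$-points of an open subscheme of $U$.
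\end{lemma}

\begin{proof}
A subset is closed if it is closed in each irreducible component. So we may assume that $\beta=\tau\circ f$ and $\beta'=\tau'\circ f'$ for morphisms $f,f':U^{\perf}\to V$. If $\pi\circ f'$ has infinite image on $\kb$-points, then $\tau^{-1}\tau'\in\sigma^{\bZ}$ by Lemma \ref{uniquetwist}. Otherwise, $f'$ has finite image. In both cases we may take $\tau'=\tau$, by subsection \ref{absorb}. Then $\pi\circ f=\pi\circ f'$, and the equalizer of $f$ and $f'$ is open because the diagonal of $\pi$ is an open immersion.
\end{proof}

\section{Pinned morphisms and Kummer torsors}\label{sectionkummer}

\subsection{}\label{stalks}
Let $X$ be a $k$-scheme. Each $x\in X(\kb)$ gives a fiber functor $\sF\mapsto\sF_x$ on $X_{\et}$. These functors form a conservative family, because an open subset of a $k$-scheme of finite type containing all closed points is the whole scheme. An element $\rho\in G$ induces an isomorphism of fiber functors $\rho_*:\sF_x\to\sF_{\rho x}$. For a finite \'etale $k$-scheme $D$, the stalk of $X\times_kD$ at any $x$ is $D(\kb)$, and $\rho_*$ is the usual action of $\rho$ on this set.

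We use two consequences of the description of the points of the \'etale topos in \cite[VIII 7.9]{SGA4}. A point of $X_{\et}$ lying over a closed point of $X$ is isomorphic to the one given by some $x\in X(\kb)$. The isomorphisms between the fiber functors at $x$ and $x'$ are the $\rho_*$ with $\rho x=x'$.

\begin{lemma}\label{points}
Let $\varphi:X_{\et}\to Y_{\et}$ be a pinned morphism over $k$ and let $x\in X(\kb)$. There is a unique pair consisting of a point $\ol\varphi(x)\in Y(\kb)$ and an isomorphism
\begin{equation*}
\iota_x:(\varphi^*\sF)_x\xrightarrow{\sim}\sF_{\ol\varphi(x)},
\end{equation*}
functorial in $\sF$, which induces through $\eta$ the identity of $D(\kb)$ when $\sF=Y\times_kD$ with $D$ finite \'etale over $k$. For $\rho\in G$, we have $\ol\varphi(\rho x)=\rho\,\ol\varphi(x)$ and $\iota_{\rho x}\circ\rho_*=\rho_*\circ\iota_x$.
\end{lemma}

\begin{proof}
As $\varphi$ is pinned, there are $y\in Y(\kb)$ and a functorial isomorphism $\iota:(\varphi^*\sF)_x\cong\sF_y$. Through $\eta$, it induces an automorphism of the functor $D\mapsto D(\kb)$, that is, an element $\rho\in G$. The pair $(\rho^{-1}y,\rho_*^{-1}\circ\iota)$ has the required property. Two such pairs differ by some $\rho'_*$, with $\rho'$ acting trivially on every $D(\kb)$, so they coincide. The last assertion follows from uniqueness.
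\end{proof}

\subsection{}\label{functorial}
By the uniqueness in Lemma \ref{points}, the formation of $\ol\varphi$ and $\iota_x$ is compatible with composition and with isomorphisms over $k$. If $\varphi$ is induced by $f:X^{\perf}\to Y$, then $\ol\varphi=f$.

Let $U\to X$ and $V\to Y$ be \'etale and let $\xi\in(\varphi^*V)(U)$. We obtain a morphism $\varphi_\xi:U_{\et}\to V_{\et}$ over $k$, with $\varphi_\xi^*W=U\times_{\varphi^*V}\varphi^*W$ for $W$ \'etale over $V$. Let $u\in U(\kb)$ lie over $x\in X(\kb)$. The map $\iota_x$ identifies the stalk of $\varphi_\xi^*W$ at $u$ with the fiber of $W$ over the point $\iota_x(\xi_u)\in V(\kb)$. Hence $\varphi_\xi$ is pinned and
\begin{equation}\label{localize}
\ol{\varphi_\xi}(u)=\iota_x(\xi_u).
\end{equation}
In particular, if $U$ and $V$ are open subschemes with $|\varphi|(U)\subseteq V$, then $\varphi$ restricts to a pinned morphism $U_{\et}\to V_{\et}$, which induces the restriction of $\ol\varphi$.

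\subsection{}\label{kummer}
For $N$ prime to $p$, let $\sT_N$ be the $\mu_N$-torsor on $\bG_m=\bG_{m,k}$ given by the $N$-th power map. Let $\psi:U_{\et}\to(\bG_m)_{\et}$ be a pinned morphism over $k$. Since $\mu_N$ is finite \'etale over $k$, the isomorphism $\eta$ makes $\psi^*\sT_N$ a $\mu_N$-torsor on $U$.

Let $K$ be a finite extension of $k$ with $N$ dividing $|K|-1$, and let $x\in U(K)$. By Lemma \ref{points}, we have $\ol\psi(x)\in K^\times$, and the stalk of $\psi^*\sT_N$ at $x$ is the set of $N$-th roots of $\ol\psi(x)$, with its actions of $\mu_N(\kb)$ and $\gal(\kb/K)$. So the arithmetic Frobenius of $K$ acts on this stalk through the element
\begin{equation}\label{frobenius}
\ol\psi(x)^{(|K|-1)/N}\in\mu_N(\kb).
\end{equation}

The first of the next two propositions is the Kummer-theoretic step of \cite{Voe,CHW}, in the form that we need.

\begin{proposition}\label{approximate}
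Let $U$ be a connected smooth affine $k$-scheme and $\psi:U_{\et}\to(\bG_m)_{\et}$ a pinned morphism over $k$. For every finite extension $K$ of $k$, there is $g\in\sO(U)^\times$ such that $\ol\psi=g$ on $U(K)$.
\end{proposition}

\begin{proof}
We have the Kummer exact sequence
\begin{equation*}
\sO(U)^\times\to H^1(U,\mu_N)\to\Pic(U)[N].
\end{equation*}
Let $c_N\in\Pic(U)[N]$ be the image of the class of $\psi^*\sT_N$. For $M$ prime to $p$, the $M$-th power map $\sT_{MN}\to\sT_N$ shows that $c_N=M\,c_{MN}$. The group $\Pic(U)$ is finitely generated (\cite[Chapter 2, \S7]{Lang}, \cite{Kahn}). Taking for $M$ the order of its prime-to-$p$ torsion subgroup, we get $c_N=0$. Hence $\psi^*\sT_N\cong g^*\sT_N$ for a unit $g$. We take $N=|K|-1$ and compare \eqref{frobenius} for $\psi$ and for $g$.
\end{proof}

\begin{proposition}\label{extend}
Let $W$ be a connected normal $k$-scheme and $\psi:W_{\et}\to(\bA^1_k)_{\et}$ a pinned morphism over $k$. Let $g$ be a rational function on $W$ and let $\tau\in\gal(\kb/\bF_p)$. Assume that $\ol\psi=\tau\circ g$ on the $\kb$-points of a dense open subscheme $U$. Then $g\in\sO(W)$ and $\ol\psi=\tau\circ g$ on $W(\kb)$.
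\end{proposition}

\begin{proof}
The statement is local on $W$, and it does not change if we replace $\psi$ and $g$ by $1-\psi$ and $1-g$. So we may assume that $\psi$ takes values in $\bG_m$. Then $g$ is a unit on $U$.

Let $K$ be a finite extension of $k$ and put $N=|K|-1$. The automorphism $\tau$ acts on $\mu_N(\kb)=K^\times$ as the $b$-th power, for an integer $b$ prime to $N$. By \eqref{frobenius}, the torsors $\psi^*\sT_N$ and $(g^b)^*\sT_N$, under the constant group $\mu_N$ on $U_K$, have the same Frobenius element at every closed point. By the Chebotarev density theorem (\cite{Ser}), they are isomorphic on $U_K$. The first one extends to a torsor on $W_K$, so the divisor of $g^b$ on $W$ is divisible by $N$.

It follows that the divisor of $g$ is divisible by arbitrarily large integers. Thus $g$ is a unit on $W$. The two torsors are now defined on the normal scheme $W_K$ and isomorphic on a dense open subscheme, so they are isomorphic. By \eqref{frobenius}, we get $\ol\psi(x)=g(x)^b=\tau(g(x))$ for all $x\in W(K)$.
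\end{proof}

\section{Algebraicity of pinned morphisms}\label{sectionalg}

\subsection{}
In this section, $X$ is an integral $k$-scheme with function field $L$. We say that an identity between maps on $\kb$-points holds {\it generically} if it holds on $U(\kb)$ for a dense open $U\subseteq X$.

\begin{proposition}\label{function}
Let $\psi:X_{\et}\to(\bA^1_k)_{\et}$ be a pinned morphism over $k$. There are $\tau\in G$ and $g\in L$ such that $\ol\psi=\tau\circ g$ generically.
\end{proposition}

\begin{proof}
If $|\psi|$ sends the generic point to $0$ or $1$, then $\ol\psi$ is the constant function $0$ or $1$. Otherwise, we choose a dense smooth affine open $U=\spec(A)$ which $|\psi|$ maps into $\bA^1_k-\{0,1\}$. Let $E\subseteq A^\times$ be the finite set of Theorem \ref{unit}.

Let $n$ be a multiple of $[k:\bF_p]$. By Proposition \ref{approximate}, there are $g,h\in A^\times$ such that $\ol\psi=g$ and $1-\ol\psi=h$ on $U(\bF_{p^n})$. Then $g+h\equiv1\bmod I_n$. By Theorem \ref{unit}, the set
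\begin{equation*}
C_n=\big\{(\rho,w)\in\gal(\kb/\bF_p)\times E\ ;\ \ol\psi=\rho\circ w\ \textrm{on}\ U(\bF_{p^n})\big\}
\end{equation*}
is not empty. It is closed, and $C_{n'}\subseteq C_n$ when $n$ divides $n'$. By compactness, some pair $(\rho,w)$ lies in all the $C_n$. We write $\rho(\lambda)=\tau(\lambda^{p^j})$ with $\tau\in G$ and $j\geq0$. Then $\ol\psi=\tau\circ w^{p^j}$ on $U(\kb)$.
\end{proof}

\begin{theorem}\label{algebraic}
Let $\varphi:X_{\et}\to Y_{\et}$ be a pinned morphism over $k$. There are $\tau\in G$ and a morphism $f:X^{\perf}\to Y$ such that $\ol\varphi=\tau\circ f$.
\end{theorem}

\begin{proof}
We first construct $\tau$ and $f$ generically. Let $V\subseteq Y$ be an affine open containing the image of the generic point of $X$. For $t\in\sO(V)$, Proposition \ref{function}, applied to $|\varphi|^{-1}(V)$, gives $\tau_t\in G$ and $g_t\in L$ with $t\circ\ol\varphi=\tau_t\circ g_t$ generically.

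We claim that $\tau_t\tau_{t'}^{-1}\in\sigma^{\bZ}$ whenever $g_t$ and $g_{t'}$ are transcendental over $k$. The functions $g_{t'}$ and $g_{t'}-1$ are multiplicatively independent modulo constants. So at least one of them is independent of $g_t$ modulo constants. Replacing $t'$ and $g_{t'}$ by $t'-1$ and $g_{t'}-1$ if necessary, and keeping $\tau_{t'}$, we may assume that it is $g_{t'}$. We have generically
\begin{equation*}
(\tau_t\circ g_t)\cdot(\tau_{t'}\circ g_{t'})=\tau_{tt'}\circ g_{tt'}.
\end{equation*}
Lemma \ref{three}, on a small smooth open subscheme, proves the claim.

If $g_t$ is algebraic over $k$, it takes finitely many values. By the claim and subsection \ref{absorb}, there is thus a single $\tau\in G$ such that, for every $t\in\sO(V)$, the function $\tau^{-1}\circ t\circ\ol\varphi$ is generically given by an element of $L^{\perf}$. We apply this to generators of $\sO(V)$. We find that the map $\alpha=\tau^{-1}\circ\ol\varphi$ restricts to a morphism $U^{\perf}\to Y$ for some dense open $U\subseteq X$.

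Let $\pi:\wt X\to X$ be the normalization. Let $V'\subseteq Y$ be an affine open whose inverse image $W$ under $|\varphi|\circ\pi$ is not empty, and let $t\in\sO(V')$. On a dense open subscheme of $W$, the function $t\circ\alpha\circ\pi$ is equal to $g^{1/p^e}$ for some $g\in L$ and $e\geq0$. We apply Proposition \ref{extend} to $t\circ\varphi\circ\pi$, to $g$, and to the automorphism $\lambda\mapsto\tau(\lambda^{1/p^e})$. It shows that $g\in\sO(W)$ and that $t\circ\alpha\circ\pi=g^{1/p^e}$ on all of $W(\kb)$. So $\alpha\circ\pi$ is a morphism on $W^{\perf}$. Such open sets $W$ cover $\wt X$, and hence $\alpha\circ\pi$ is a morphism $\wt X^{\perf}\to Y$. By Lemma \ref{descent}, $\alpha$ is a morphism $X^{\perf}\to Y$.
\end{proof}

\section{Reconstruction from the \'etale topos}\label{sectionmain}

\subsection{}\label{presheaf}
In this section, $X$ and $Y$ are arbitrary $k$-schemes of finite type. We use the sites of \'etale schemes of finite type over $X$ and over $Y$. Applying Theorem \ref{algebraic} to the irreducible components of the source, we see that every pinned morphism over $k$ induces a twisted morphism on $\kb$-points. We now go in the other direction.

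Let $\alpha:X(\kb)\to Y(\kb)$ be a twisted morphism. For $V$ \'etale over $Y$ and $U$ \'etale over $X$, let $\sP_V(U)$ be the set of twisted morphisms $U(\kb)\to V(\kb)$ lying over $\alpha$. This defines a presheaf $\sP_V$, functorially in $V$. We denote by $\alpha^*V$ the associated sheaf.

\begin{lemma}\label{stalkP}
For $x\in X(\kb)$, evaluation gives a bijection $(\alpha^*V)_x\to V_{\alpha(x)}$.
\end{lemma}

\begin{proof}
The stalk of $\alpha^*V$ is that of $\sP_V$. Injectivity follows from Lemma \ref{equalizer}.

For surjectivity, let $v\in V_{\alpha(x)}$. We may assume that all the irreducible components $Z_i$ of $X$ contain $x$. We write $\alpha=\tau_i\circ f_i$ on $Z_i$. The scheme $Z_i^{\perf}\times_{f_i,Y}V$ is the perfection of an \'etale $Z_i$-scheme, and it has the point $(x,\tau_i^{-1}v)$. Every \'etale neighborhood of $x$ in $Z_i$ is dominated by the restriction of an \'etale neighborhood of $x$ in $X$. So there is an \'etale neighborhood $(U,u)$ of $x$ in $X$ and, with $U_i=U\times_XZ_i$, there are morphisms $f'_i:U_i^{\perf}\to V$ lying over $f_i$ and sending $u$ to $\tau_i^{-1}v$.

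The twisted morphisms $\beta_i=\tau_i\circ f'_i$ lie over $\alpha$ and send $u$ to $v$. By Lemma \ref{equalizer}, the locus in $U_i\cap U_j$ where $\beta_i\neq\beta_j$ is closed. It does not contain $u$. After removing these loci from $U$, the $\beta_i$ glue to a map $\beta:U(\kb)\to V(\kb)$. Each irreducible component of $U$ lies in some $U_i$. Hence $\beta\in\sP_V(U)$, and $\beta(u)=v$.
\end{proof}

\subsection{}\label{construct}
By Lemma \ref{stalkP} and conservativity, the functor $V\mapsto\alpha^*V$ preserves finite limits and sends coverings to epimorphic families. It therefore defines a geometric morphism $\varphi_\alpha:X_{\et}\to Y_{\et}$ (\cite[IV 4.9.4]{SGA4}).

Let $D$ be a finite \'etale $k$-scheme. Since $G$ is abelian, each $\tau\in G$ acts on $D(\kb)$ through a $k$-automorphism $\tau_D$ of $D$. If $\alpha=\tau\circ f$ on a component $Z$ of $X$, then $\alpha\times\mathrm{id}=\tau\circ(f\times\tau_D^{-1})$ on $Z\times_kD$. So $\alpha\times\mathrm{id}$ belongs to $\sP_{Y\times_kD}(X\times_kD)$. It gives a map
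\begin{equation*}
X\times_kD\to\alpha^*(Y\times_kD),
\end{equation*}
functorial in $D$, which induces the identity of $D(\kb)$ on stalks. We take its inverse as the isomorphism $\eta$ for $\varphi_\alpha$. Lemma \ref{stalkP} then shows that $\varphi_\alpha$ is pinned, that $\ol{\varphi_\alpha}=\alpha$, and that the maps $\iota_x$ of Lemma \ref{points} are the evaluation maps.

\begin{theorem}\label{main}
The assignment $\varphi\mapsto\ol\varphi$ is an equivalence from $\Hom^{\pin}_k(X_{\et},Y_{\et})$ to the set of twisted morphisms $X(\kb)\to Y(\kb)$.
\end{theorem}

\begin{proof}
The assignment is well defined by subsection \ref{presheaf} and surjective by subsection \ref{construct}. An isomorphism over $k$ between two pinned morphisms is compatible with the maps $\iota_x$. So it is determined on stalks, and there is at most one.

It remains to show that a pinned morphism $\varphi$ over $k$ is isomorphic over $k$ to $\varphi_\alpha$, where $\alpha=\ol\varphi$. Let $U\to X$ and $V\to Y$ be \'etale and let $\xi\in(\varphi^*V)(U)$. The morphism $\varphi_\xi$ of subsection \ref{functorial} is pinned, so $\ol{\varphi_\xi}$ is a twisted morphism. By \eqref{localize}, it lies over $\alpha$ and its formation is functorial in $U$ and $V$. We obtain maps
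\begin{equation*}
\varphi^*V\to\sP_V\to\alpha^*V,
\end{equation*}
functorial in $V$. By \eqref{localize} again, the map induced on the stalks at $x$, followed by evaluation, is $\iota_x$. Hence $\varphi^*V\to\alpha^*V$ is bijective on stalks, and it is an isomorphism. For $V=Y\times_kD$, it induces the identity of $D(\kb)$ on stalks, so it respects the isomorphisms $\eta$.
\end{proof}

\subsection{}\label{changeeta}
Assume that $X$ is connected and not empty. An automorphism of the functor $D\mapsto X\times_kD$ is determined by its effect on one stalk, so it is given by the $\tau_D$ for a unique $\tau\in G$. Thus $G$ acts simply transitively on the isomorphisms $\eta$ that can be attached to the geometric morphism underlying a pinned morphism $\varphi$ over $k$. By the proof of Lemma \ref{points}, the corresponding maps on $\kb$-points are exactly the $\rho\circ\ol\varphi$, for $\rho\in G$.

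\begin{corollary}\label{irreducible}
Assume that $X$ is irreducible and let $\varphi:X_{\et}\to Y_{\et}$ be a pinned morphism over $k$. Its underlying geometric morphism is isomorphic to the one induced by a morphism $f:X^{\perf}\to Y$. If $\ol\varphi$ has infinite image, then $f$ is unique up to composition with $\Fr^e$, $e\in\bZ$.
\end{corollary}

\begin{proof}
We have $\ol\varphi=\tau\circ f$ by Theorem \ref{algebraic}. By subsection \ref{changeeta}, we can change $\eta$ so that $\ol\varphi=f$, and then Theorem \ref{main} applies. If $f'$ is a second solution, then $f'=\rho\circ f$ for some $\rho\in G$, again by subsection \ref{changeeta}. We conclude by Lemma \ref{uniquetwist}.
\end{proof}

\begin{corollary}\label{dense}
Let $\varphi:X_{\et}\to Y_{\et}$ be a pinned morphism over $k$ and $K$ a finite extension of $k$. There is a morphism $f:X^{\perf}\to Y^{\perf}$ which agrees with $\ol\varphi$ on $X(K)$. If $\varphi$ is an equivalence, we can take $f$ to be an isomorphism.
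\end{corollary}

\begin{proof}
Put $\alpha=\ol\varphi$. We choose a twist on each irreducible component of $X$ and group the components according to the class of this twist in $G/\sigma^{\bZ}$. This gives closed subschemes $X_1,\ldots,X_m$ covering $X$ and elements $\tau_1,\ldots,\tau_m\in G$, distinct modulo $\sigma^{\bZ}$, such that $\tau_i^{-1}\circ\alpha$ is a morphism on each component of $X_i$. By Lemma \ref{uniquetwist}, $\alpha$ takes finitely many values on $X_i\cap X_j$ for $i\neq j$. We enlarge $K$ so that these values lie in $Y(K)$.

Choose integers $e_i$ such that $\rho_i=\sigma^{e_i}\tau_i^{-1}$ fixes $K$. The maps $\rho_i\circ\alpha$ on $X_i(\kb)$ agree with $\alpha$ on the $K$-points and on the overlaps. They glue to a map $f$ which is a morphism on each irreducible component. By Lemma \ref{descent}, $f$ is a morphism $X^{\perf}\to Y$, and it factors through $Y^{\perf}$.

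Assume that $\varphi$ is an equivalence. A quasi-inverse is pinned, so $\alpha$ is bijective and its inverse is a twisted morphism. Since $\alpha$ is injective and equivariant, the overlaps of the $X_i$ consist of $K$-points. The maps $\rho_i$ on $X_i(\kb)$ therefore glue to a twisted automorphism $\gamma$ of $X(\kb)$, and $f=\alpha\circ\gamma$. So $f$ is bijective on $\kb$-points and $f^{-1}$ is a twisted morphism. On an irreducible component $Z$ of $Y$, write $f^{-1}=\tau\circ f'$. Then $\tau\circ(f\circ f')$ is the inclusion of $Z$. By Lemma \ref{uniquetwist}, either $Z(\kb)$ is finite or $\tau\in\sigma^{\bZ}$. By subsection \ref{absorb} and Lemma \ref{descent}, $f^{-1}$ is a morphism.
\end{proof}

\begin{remark}
In Corollary \ref{irreducible}, irreducibility cannot be weakened to connectedness. Let $X$ be the union of the two coordinate axes in $\bA^2_k$ and let $\tau\in G-\sigma^{\bZ}$. The map $\alpha$ which is the identity on one axis and $\tau$ on the other is a twisted automorphism. By Theorem \ref{main}, it defines an autoequivalence of $X_{\et}$. By Lemma \ref{uniquetwist}, none of the maps $\rho\circ\alpha$ $(\rho\in G)$ is a morphism. So this autoequivalence is not induced by a $k$-morphism $X^{\perf}\to X$, even after forgetting $\eta$.
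\end{remark}

\end{document}
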